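\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}[1]{\mathbb{P}\left[#1\right]}
\newcommand{\ind}[1]{\mathbf{1}\left[#1\right]}
\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\ALG}{\mathit{ALG}}
\newcommand{\GRD}{\mathit{GRD}}
\newcommand{\LIST}{\mathit{LIST}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Greedy algorithm for stochastic matching with hidden types\\ is a constant-factor approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The known guarantees for stochastic matching with patience assume that edges are independent, so that a probe teaches us nothing about other edges. We let every edge be an arbitrary function of independent hidden types of its endpoints. We prove that the greedy algorithm is a $28$-approximation of the optimal adaptive strategy, and so is a non-adaptive variant that needs only samples of the graph. For exchanges among $k$ participants, under arbitrary downward-closed probing constraints, the adaptivity gap is $2^{\Theta(k)}$. With edge weights, a constant factor is achievable if edges are monotone in the hidden variables, while in general the factor $n^{1-\eps}$ is hard.
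\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a simple graph on $n$ vertices. Each vertex $v$ has a \emph{patience} $t_v\ge1$ and a \emph{type} $\theta_v$. Types are drawn independently from known finite distributions, and we do not see them. Each edge $e=uv$ has a known function $X_e(\theta_u,\theta_v)\in\{0,1\}$, and it \emph{exists} if $X_e=1$. We may \emph{probe} an unprobed edge if each of its endpoints $v$ is unmatched and has taken part in fewer than $t_v$ probes. If the edge exists, it joins the matching for good. Otherwise we learn only that it does not exist. We want to maximize the expected size of the matching.

A coin toss private to an edge can be stored in the type of one endpoint. So the model includes edges that exist with any probability $p_{uv}(\theta_u,\theta_v)$. When this probability ignores the types, we get the problem of Chen, Immorlica, Karlin, Mahdian and Rudra~\cite{CIKMR}.

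In general a strategy can learn. It may spend probes only to rule out types, and one outcome may change its beliefs far away in the graph. We show that all of this is worth only a constant factor.
\begin{itemize}
\item The greedy algorithm is a $28$-approximation, regardless of the number of types. So is a non-adaptive greedy algorithm that runs in polynomial time (Theorem~\ref{thm:main}).
\item If edges have up to $k$ vertices, and any downward-closed constraint replaces patience, then the worst-case adaptivity gap is $2^{\Theta(k)}$. Under patience constraints both algorithms are $2^{O(k)}$-approximations (Theorem~\ref{thm:gap}).
\item The weighted problem has a constant-factor approximation when each edge is a monotone function of boundedly many hidden variables (Theorem~\ref{thm:mono}).
\item Unless $\mathrm{NP}\subseteq\mathrm{BPP}$, there is no efficient $(2-\eps)$-approximation without weights, and no efficient $n^{1-\eps}$-approximation with weights and arbitrary types (Theorem~\ref{thm:hard}).
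\end{itemize}
We do not close the gap between $2$ and $28$, and we do not improve the ratios known for independent edges.

\subsection{Motivation}

\paragraph{Kidney Exchange}
Here a vertex is a patient with an incompatible donor, and a probe is a crossmatch test. The tests of one patient can fail for a common reason, such as an undetected antibody or a withdrawal from the program. Exchanges are also arranged along cycles of length three. Two cycles may contain the same transplant, so they are correlated even if single transplants are independent.

\paragraph{Online Dating}
The outcome of a date depends on tastes and traits that the service knows only in distribution. A failed date is evidence about both users. Our results limit what the service can gain by planning dates so as to collect such evidence.

\subsection{Related work}

For independent edges, Chen et al.~\cite{CIKMR} bounded the ratio of the greedy algorithm by $4$, and Adamczyk~\cite{Ada} lowered the bound to $2$. Bansal et al.~\cite{BGLMNR} treated weights and hyperedges by linear programming. Weighted instances can now be solved within a fraction $0.395$ of the optimum in general graphs~\cite{PRSW}, and about $0.58$ in bipartite graphs~\cite{DGM}.

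These analyses need independence. The proof in~\cite{Ada} replaces probes by coin tosses, which we cannot do without knowing the types. The linear programs use the identity $\pr{e\text{ is matched}}=\pr{e\text{ is probed}}\cdot\pr{e\text{ exists}}$, which fails here by an unbounded factor. For example, probe one by one the edges of a star in which exactly one random edge exists. The last edge succeeds whenever it is probed. Without patience constraints there is no difficulty, since any maximal matching is a $2$-approximation. With patience constraints we know of no earlier constant-factor guarantee for correlated edges of this kind.

Farhadi, Gilbert and Hajiaghayi~\cite{FGH} study vertex dropouts in a different model, without commitment, where the number of queries per vertex may grow as the probabilities decrease. Ghuge, Moondra and Singh~\cite{GMS} consider edges determined by vertex variables in a certification problem, and there the adaptivity gap is $\Omega(\sqrt n/\log n)$.

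Adaptivity gaps for independent elements under general probing constraints were bounded by Gupta, Nagarajan and Singla~\cite{GNS16,GNS17} and by Bradac, Singla and Zuzic~\cite{BSZ}. The bound of~\cite{BSZ} for unweighted matchings with edges of size $k$ is $2k$. We borrow three ideas from these papers: comparing with a random path of the optimal decision tree~\cite{GNS16}, following a path of failures called a stem~\cite{GNS17}, and running one greedy procedure on real and resampled outcomes together~\cite{BSZ}. Section~\ref{sec:weights} also uses the local-ratio technique in the form of Paz and Schwartzman~\cite{PS}.

\section{Preliminaries}

The definitions above also make sense for a hypergraph whose edges have at most $k$ vertices, with $X_e$ a function of the types of the vertices of $e$. This section is written in that generality.

We write $\E\ALG$ for the expected value of the matching found by $\ALG$. The optimal strategy is $\OPT$, and its matching is $M^*$. We take $\OPT$ to be a deterministic decision tree that stops after any impossible sequence of outcomes. Put $x_e=\pr{\OPT\text{ probes }e}$, so that
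\begin{equation}
\sum_{e\ni v}x_e\le t_v\qquad\text{for all }v.\label{eq:pat}
\end{equation}
For $H\subseteq E$, let $\nu(H)$ be the size of the largest matching among the existing edges of $H$. For $S\subseteq V$, let $\theta_{-S}$ denote the types of the vertices outside $S$.

\paragraph{Two greedy algorithms}
Algorithm $\GRD$ always probes an edge with the largest probability of existing, conditioned on the outcomes so far, among the edges it is allowed to probe. It stops when no such edge is left. It does not need to know the patience numbers in advance. For independent edges it is the algorithm of~\cite{CIKMR,Ada}.

Conditional probabilities may be hard to compute, so we also consider algorithm $\LIST$. To \emph{scan} a list of edges means to go through it and probe each edge whose vertices are unmatched. $\LIST$ builds its list before making any probe. An edge is \emph{eligible} if it is not listed and each of its vertices $v$ lies in fewer than $t_v$ listed edges. The \emph{score} of $e$ is the probability that $e$ exists and is disjoint from the matching that a scan of the current list would produce. As long as possible, $\LIST$ appends an eligible edge with the largest score. Then it scans the list.

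\paragraph{Stems}
Fix $S\subseteq V$ and the types $\theta_{-S}$. The \emph{stem of $S$} is the path in the decision tree of $\OPT$ on which every probe meeting $S$ fails and every other probe has its true outcome. It does not depend on the types in $S$. The true run follows the stem until some probe meeting $S$ succeeds. In particular, all probes that contain a vertex $v$ are made on the stem of $v$, because a matched vertex is never probed again.

\section{Analysis of the greedy algorithm}

\begin{thm}\label{thm:main}
On every graph with hidden types, $\GRD$ and $\LIST$ are $28$-approximations. If the type distributions and the probabilities $p_{uv}(\theta_u,\theta_v)$ are given as tables, then $\LIST$ achieves this in randomized polynomial time.
\end{thm}

Let $\ALG$ be either algorithm, and let $\mu_v$ be the probability that it matches $v$. An edge is \emph{missed} if it exists and $\ALG$ matches none of its vertices. The first lemma holds for hypergraphs as well, and it uses no independence.

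\begin{lem}\label{lem:missed}
For every edge $e$ we have $\pr{e\text{ is missed}}\le\sum_{v\in e}\mu_v/t_v$.
\end{lem}

\begin{proof}
Let $e_1,e_2,\dots$ be the edges that $\ALG$ \emph{selects}: the probed edges for $\GRD$, and the listed edges for $\LIST$. Let $\mathcal F_i$ be the information used to select $e_i$. It consists of the earlier outcomes for $\GRD$, and it is empty for $\LIST$. Call $e$ \emph{open at step $i$} if it exists, it is not among $e_1,\dots,e_{i-1}$, and each $v\in e$ lies in fewer than $t_v$ of these edges and is matched by none of them. The greedy rule gives
\[
\pr{e\text{ is open at step }i\mid\mathcal F_i}\le\pr{e_i\text{ joins the matching}\mid\mathcal F_i}.
\]

A missed edge $e$ is never selected, so some $v\in e$ ends up in $t_v$ selected edges. If $v$ is the first such vertex, then $e$ is open at each of these $t_v$ steps. Since $e_i$ is determined by $\mathcal F_i$, we get
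\begin{align*}
\pr{e\text{ is missed}}&\le\sum_{v\in e}\frac1{t_v}\sum_i\pr{v\in e_i\text{ and }e\text{ is open at step }i}\\
&\le\sum_{v\in e}\frac1{t_v}\sum_i\pr{v\in e_i\text{ and }e_i\text{ joins the matching}}=\sum_{v\in e}\frac{\mu_v}{t_v}.\qedhere
\end{align*}
\end{proof}

\subsection{What $\OPT$ can learn}

For $v\in e$ define the random variable
\[
Z_{v,e}=\pr{\OPT\text{ probes }e\mid\theta_{-v}}.
\]
It is the mass of the types of $v$ that would survive until the probe of $e$. The next lemma says that $\OPT$ can learn much about an edge only if one of its two masses is small. The lemma after it says that such edges form a limited part of $M^*$.

\begin{lem}\label{lem:rect}
For every edge $e=uv$,
\[
\E\bigl[\ind{\OPT\text{ probes }e}\,Z_{u,e}Z_{v,e}\bigm|\theta_u,\theta_v\bigr]\le x_e.
\]
\end{lem}

\begin{proof}
Fix $\theta_{-e}$. If $e$ is not on the stem of $\{u,v\}$, then it is never probed. Suppose that it is on this stem. The graph is simple, so the outcome of each earlier probe at $u$ now depends on $\theta_u$ alone. Let $A$ be the set of types of $u$ for which all these probes fail, and define $B$ in the same way for $v$. Then $e$ is probed if and only if $(\theta_u,\theta_v)\in A\times B$. When this happens, $Z_{u,e}=\pr A$ and $Z_{v,e}=\pr B$. In all cases, therefore,
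\[
\ind{\OPT\text{ probes }e}\,Z_{u,e}Z_{v,e}\le\pr{\OPT\text{ probes }e\mid\theta_{-e}}.
\]
The right side is independent of $(\theta_u,\theta_v)$ and has mean $x_e$.
\end{proof}

\begin{lem}\label{lem:depth}
For every vertex $v$ and every non-increasing function $\psi$ on $[0,1]$,
\[
\E\sum_{e\ni v}\ind{e\in M^*}\,\psi(Z_{v,e})\le\pr{\OPT\text{ matches }v}\int_0^1\psi(z)\,dz.
\]
\end{lem}

\begin{proof}
Fix $\theta_{-v}$, and let $f_1,\dots,f_m$ be the probes at $v$ on the stem of $v$. Let $z_j$ be the probability that none of $f_1,\dots,f_{j-1}$ exists. Then $z_1=1$ and $Z_{v,f_j}=z_j$, and $f_j$ belongs to $M^*$ with probability $z_j-z_{j+1}$. Since $\psi$ is non-increasing,
\[
\sum_{j=1}^m(z_j-z_{j+1})\psi(z_j)\le\int_{z_{m+1}}^1\psi(z)\,dz\le(1-z_{m+1})\int_0^1\psi(z)\,dz.
\]
Here $1-z_{m+1}$ is the conditional probability that $v$ is matched. Now average over $\theta_{-v}$.
\end{proof}

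\subsection{A solution that does not learn}

For $e=uv$ put
\[
y_e=\E\Bigl[\ind{e\in M^*}\cdot\min\bigl\{1,\tfrac{25}{8}Z_{u,e}Z_{v,e}\bigr\}\Bigm|\theta_u,\theta_v\Bigr].
\]
This is a function of $\theta_u$ and $\theta_v$ with values in $[0,1]$. Let $Y=\sum_e\E y_e$.

\begin{lem}\label{lem:y}
The functions $y_e$ have the following properties:
\begin{enumerate}
\item[(a)] $y_e\le\frac{25}8x_eX_e$ for every edge $e$;
\item[(b)] $\sum_{e\ni v}\E[y_e\mid\theta_v]\le1$ for every vertex $v$;
\item[(c)] $Y\ge\frac7{15}\E\OPT$.
\end{enumerate}
\end{lem}

\begin{proof}
Property (a) follows from Lemma~\ref{lem:rect}, because an edge of $M^*$ is probed and exists. Property (b) holds because $M^*$ is a matching.

For (c), write $\bar z=\min\{1,5z/4\}$ and $\psi(z)=(1-\bar z)^2$. For $a,b\in[0,1]$ we have
\[
\tfrac{25}8ab\ge2\bar a\bar b=1-\psi(a)-\psi(b)+(\bar a+\bar b-1)^2.
\]
Hence $\min\{1,\frac{25}8ab\}\ge1-\psi(a)-\psi(b)$. The function $\psi$ is non-increasing and its integral is $4/15$. By Lemma~\ref{lem:depth},
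\[
Y\ge\E\OPT-\frac4{15}\sum_v\pr{\OPT\text{ matches }v}=\frac7{15}\E\OPT.\qedhere
\]
\end{proof}

\subsection{Combining the bounds}

Draw the types and run $\ALG$. Given the types, \emph{mark} each edge $e$ independently with probability $y_e$. The expected number of marked edges is $Y$. Let $L_v$ be the number of marked edges at $v$. A marked edge exists, so it is either missed or incident to a matched vertex. Therefore
\begin{equation}
Y\le\sum_e\pr{e\text{ is marked and missed}}+\sum_v2\mu_v+\sum_v\E(L_v-2)^+.\label{eq:split}
\end{equation}

By Lemma~\ref{lem:y}(a), Lemma~\ref{lem:missed} and~\eqref{eq:pat}, the first sum is at most
\[
\frac{25}8\sum_ex_e\sum_{v\in e}\frac{\mu_v}{t_v}\le\frac{25}8\sum_v\mu_v=\frac{25}4\E\ALG.
\]
The second sum equals $4\E\ALG$.

For the third sum, condition on $\theta_v$. The edges at $v$ have distinct other endpoints, so $L_v$ is a sum of independent Bernoulli variables. Its mean $m$ is at most $1$ by Lemma~\ref{lem:y}(b). Such a sum is dominated in convex order by a Poisson variable $P_m$ with mean $m$. The function $m\mapsto\E(P_m-2)^+=m-2+(2+m)\mathrm e^{-m}$ is convex and vanishes at $0$, so on $[0,1]$ it is at most $(3/\mathrm e-1)m$. As $\sum_v\E L_v=2Y$, the third sum is at most $(6/\mathrm e-2)Y$.

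Now \eqref{eq:split} gives $(3-6/\mathrm e)Y\le\frac{41}4\E\ALG$, and Lemma~\ref{lem:y}(c) yields
\[
\E\OPT\le\frac{15}7\cdot\frac{41}{4(3-6/\mathrm e)}\,\E\ALG\le27.8\,\E\ALG.
\]

It remains to implement $\LIST$. Let $p=\max_e\pr{e\text{ exists}}$, and note that $p\le\E\OPT$. If the scores are known up to an additive error $\delta$, then the bound of Lemma~\ref{lem:missed} grows by at most $2|e|\delta$. So with $\delta=cp/|E|$, for a small constant $c$, the ratio stays below $28$, even if the estimates fail with probability $c$. This accuracy needs only $\mathrm{poly}(|E|,1/p)$ samples of the set of existing edges, and no access to the types. When tables are given, we can compute $\pr{e\text{ exists}}$ and sample the graph conditioned on this event. It is then enough to estimate the conditional probability that $e$ is disjoint from the matching up to an error $c/|E|$, which takes polynomial time. This proves Theorem~\ref{thm:main}.

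\section{Longer exchanges}

Now let edges have at most $k$ vertices. We also replace patience by an arbitrary downward-closed family $\mathcal H\subseteq2^E$, to which the set of probed edges must belong. This covers budgets and matroid constraints, for example. The \emph{adaptivity gap} of an instance is $\E\OPT/\max_{H\in\mathcal H}\E\nu(H)$.

\begin{thm}\label{thm:gap}
With hidden types, the adaptivity gap is always at most $2^{O(k)}$, and on some instances it is at least $2^{\lfloor k/5\rfloor}/6$. Under patience constraints, $\GRD$ and $\LIST$ are $2^{O(k)}$-approximations.
\end{thm}

The last claim follows from the upper bound. Suppose that each $v$ lies in at most $t_v$ edges of $H$. Every edge of a matching of existing edges either contains a vertex matched by $\ALG$ or is missed. So Lemma~\ref{lem:missed} gives $\E\nu(H)\le2\sum_v\mu_v\le2k\,\E\ALG$.

For the upper bound we need a new argument. Two edges may now share several vertices, so the types for which an edge is probed need not form a product set, as they did in Lemma~\ref{lem:rect}. We will use the stems of single vertices only.

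\subsection{Hiding a type among its copies}

Give each vertex $v$ a list of $R$ independent samples from its distribution. Let $\theta_v$ be the entry at an independent, uniformly random position $I_v$. An \emph{observer} knows the lists, and possibly other data, all independent of the positions. The observer watches which edges $\OPT$ probes.

\begin{lem}\label{lem:guess}
Fix a vertex $v$. Suppose that at most once, when an edge containing $v$ is about to be probed, the observer guesses $I_v$. Then
\[
\pr{\text{a correct guess is made}}\le\frac{\pr{\text{a guess is made}}+\pr{\OPT\text{ matches }v}}R.
\]
\end{lem}

\begin{proof}
Condition on the data of the observer and on all positions except $I_v$. This fixes the stem of $v$. If the observer makes no guess along the stem, then it makes none in the true run. Otherwise the stem determines the moment and the value of the guess, so the left side is at most $1/R$. For every value of $I_v$, either the true run reaches that moment or $v$ is matched earlier. So the numerator is at least $1$.
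\end{proof}

\subsection{Replacing real types by fresh ones}

We remove the real types in $s=\lfloor\log_2k\rfloor+1$ rounds, halving their number in each round. For $1\le i\le s$ let $R_i=8\cdot80^i$. Give each vertex $R_i-1$ independent samples from its distribution, called its \emph{fresh types of generation $i$}. Strategy $\OPT$ runs on the real types $\theta$.

A \emph{$j$-witness} of an edge $e$ assigns to each vertex of $e$ either its real type or one of its fresh types of generation at most $j$, so that:
\begin{itemize}
\item $e$ exists under the assigned types;
\item at most $k/2^{i-1}$ vertices use generation $i$, for each $i\le j$;
\item at most $k/2^j$ vertices use their real types.
\end{itemize}
A set $P$ of probed edges is \emph{sparse} if every $e\in P$ satisfies $\sum_f|e\cap f|\le k$, where $f$ ranges over the edges of $P$ probed before $e$. Subsets of sparse sets are sparse. By counting pairs of edges at each vertex, a sparse set satisfies
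\begin{equation}
\sum_v\deg_P(v)^2\le3k|P|.\label{eq:sparse}
\end{equation}
Let $m_j$ be the expected size of the largest sparse set of probed edges that all have $j$-witnesses.

\begin{lem}\label{lem:halve}
For $0\le j\le s$ we have $m_j\ge20^{-j}\,\E\OPT$.
\end{lem}

\begin{proof}
For $j=0$ take $M^*$. Let $j\ge1$. For each vertex, shuffle its real type together with its fresh types of generation $j$. This gives lists as in Lemma~\ref{lem:guess}, with $R=R_j$. The observer knows these lists and the earlier generations.

Call an edge \emph{plausible} if it has a $(j-1)$-witness in the relaxed sense that any entry of the list of a vertex may play the role of its real type. The observer can recognize plausible edges, and it fixes one relaxed witness for each. As $\OPT$ runs, the observer \emph{accepts} each plausible probed edge whose addition keeps the set $A$ of accepted edges sparse. Put $a=\E|A|$.

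First we show that $A$ is large. Let $P$ be a sparse set of probed edges with $(j-1)$-witnesses, and let $B=P\setminus A$. Each $e\in B$ is plausible and was rejected, so $\sum_{v\in e}\deg_A(v)>k$. By the Cauchy--Schwarz inequality and~\eqref{eq:sparse},
\[
k|B|\le\sum_v\deg_B(v)\deg_A(v)\le3k\sqrt{|A||B|}.
\]
Thus $|B|\le9|A|$ and $|P|\le10|A|$. By induction,
\begin{equation}
a\ge m_{j-1}/10\ge2\cdot20^{-j}\,\E\OPT.\label{eq:a}
\end{equation}

Next we show that many accepted edges use few real types. Let $b=2^{j+1}$. Whenever one of the first $b$ accepted edges at $v$ uses an entry of the list of $v$ in its relaxed witness, the observer guesses that this entry is the real one. Apply Lemma~\ref{lem:guess} separately to the first, second, \dots, $b$-th accepted edge at each vertex. The expected total number of correct guesses is at most $(ka+bk\,\E\OPT)/R_j$. Discard the accepted edges with more than $k/b$ correct guesses. By~\eqref{eq:a}, the expected number of discarded edges is at most
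\[
\frac{b\,(a+b\,\E\OPT)}{R_j}\le\frac{b^2\,20^j}{R_j}\,a=\frac a2.
\]

Consider a remaining edge. By sparsity, at most $k/b$ of its vertices lie in $b$ or more earlier accepted edges. At any other vertex, the use of a real type is a correct guess. So its relaxed witness uses at most $2k/b=k/2^j$ real types, and it is a $j$-witness. Hence $m_j\ge a/2$, and \eqref{eq:a} completes the induction.
\end{proof}

Since $k/2^s<1$, an $s$-witness uses no real types. Each edge of a sparse set meets at most $k$ earlier edges, so the set splits into $k+1$ matchings. We obtain a matching $M$ of probed edges with $s$-witnesses such that $\E|M|\ge20^{-s}\,\E\OPT/(k+1)$.

Independently for each $v$, choose a generation, taking generation $i$ with probability at least $2^{-i}$. Let $\theta'_v$ be a uniformly random fresh type of $v$ from that generation. The vector $\theta'$ agrees with a given $s$-witness with probability at least
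\[
\prod_{i=1}^s\bigl(2^iR_i\bigr)^{-k/2^{i-1}}=2^{-O(k)}.
\]
So in expectation at least $2^{-O(k)}\,\E\OPT$ edges of $M$ exist under $\theta'$. But $\theta'$ is distributed as $\theta$ and is independent of it. It is therefore independent of the set $H\in\mathcal H$ of edges probed by $\OPT$. By averaging, some fixed $H\in\mathcal H$ has $\E\nu(H)\ge2^{-O(k)}\,\E\OPT$.

\subsection{A matching lower bound}

Let $a=\lfloor k/5\rfloor\ge1$. Take disjoint vertex sets $V_0,\dots,V_a$ with $|V_i|=2^iN$, where $N$ is a large multiple of $6a$. The vertices of $V_0$ are \emph{good}. Every other vertex is good or \emph{bad} with probability $1/2$ each. For $1\le i\le a$, the edges of level $i$ are the sets $A\cup B$ with $A\subseteq V_{i-1}$, $|A|=a$, $B\subseteq V_i$ and $|B|=4a$. Such an edge exists if all of $A$ is good and all of $B$ is bad. A set of edges belongs to $\mathcal H$ if at each level $i$ it uses at most $n_i=|V_i|/(6a)$ distinct sets $A$.

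A matching uses each set $A$ at most once, and only if all of $A$ is good. So every $H\in\mathcal H$ has
\[
\E\nu(H)\le n_1+2^{-a}\sum_{i\ge2}n_i\le4\cdot2^{-a}n_a.
\]

With probability tending to $1$ as $N$ grows, the fraction of bad vertices in each of $V_1,\dots,V_a$ is between $0.49$ and $0.51$. Assume this. An adaptive strategy goes through the levels in order and keeps the following invariant. When level $i$ begins, all good vertices of $V_{i-1}$ are unmatched, and fewer than $4a$ bad ones are.

At level $i$ the strategy forms $n_i$ disjoint sets $A$ from $|V_{i-1}|/3$ unmatched vertices of $V_{i-1}$. At least $n_i-4a$ of these sets are entirely good. For each $A$ it tries all sets $B$ of unmatched vertices until one probe succeeds. An entirely good $A$ succeeds as long as $V_i$ has $4a$ unmatched bad vertices. Since $4a(n_i-4a)>0.51|V_i|$, the invariant is preserved.

The last level yields at least $0.49|V_a|/(4a)-1$ edges. So for large $N$ we have $\E\OPT\ge|V_a|/(9a)=\frac23n_a$, and the gap is at least $2^a/6$. This proves Theorem~\ref{thm:gap}. The family $\mathcal H$ used here is not a patience constraint, and we leave open whether the gap under patience constraints is polynomial in $k$.

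\section{Weighted edges}\label{sec:weights}

We return to patience constraints, and give each edge a weight $w_e\ge0$. In this section $\nu$ and the values of algorithms refer to weight. An instance is \emph{$d$-monotone} if each type is a vector of independent real variables, and each $X_e$ is a non-decreasing function of at most $d$ of the variables of its vertices. Graphs with independent vertex dropouts and edge failures are $3$-monotone. Exchange cycles of length at most $k$, with independent dropouts and failures of single transplants, are $2k$-monotone.

\begin{thm}\label{thm:mono}
On $d$-monotone instances with edges of size at most $k$, a weighted version of $\LIST$ is a $2^{d+1}k^3$-approximation.
\end{thm}

Given a sequence of edges and values of the variables, define the \emph{gains} recursively by
\[
g_e=X_e\cdot\Bigl(w_e-\sum_{f\text{ before }e,\ f\cap e\ne\emptyset}g_f\Bigr)^+.
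\]
The next lemma is the usual local-ratio argument~\cite{PS}.

\begin{lem}\label{lem:gains}
Every matching of existing edges of the sequence has weight at most $k\sum_eg_e$. Every subset $A$ of the sequence satisfies $\nu(A)\ge\sum_{e\in A}g_e$.
\end{lem}

\begin{proof}
An existing edge $e$ of the sequence has $w_e\le\sum_{f\cap e\ne\emptyset}g_f$, and each $f$ meets at most $k$ edges of a matching. This gives the first claim. For the second, build a matching greedily from the edges of $A$ with positive gain, taken in reverse order. Each of them is chosen or meets a chosen edge that comes later in the sequence. The weight of a chosen edge is its gain plus the gains of the earlier edges that it meets.
\end{proof}

\begin{lem}\label{lem:monogap}
Some set $H$ with $\deg_H(v)\le t_v$ for all $v$ satisfies $\E\OPT\le2^dk\,\E\nu(H)$.
\end{lem}

\begin{proof}
Draw two independent copies of each variable, and sort them into a low and a high copy. A fair bit decides which copy is real, and the other one is fresh. Run $\OPT$ on the real copies. Compute the gains along its sequence of probes, evaluating every $X_e$ on the high copies. Edges that are not probed have gain $0$. By monotonicity and Lemma~\ref{lem:gains}, $\E\OPT\le k\sum_e\E g_e$.

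Call $e$ \emph{low} if the real copy is the low one for all variables of $X_e$. Fix all copies, and all bits except those of these variables. Suppose that $e$ is probed for some setting of the remaining bits. Then all earlier probes meeting $e$ fail. By monotonicity they still fail in the setting that makes $e$ low. The earlier probes disjoint from $e$ do not depend on these bits. So in that setting the run up to $e$ is the same, and so is $g_e$. Hence $\E g_e\le2^d\,\E[g_e\ind{e\text{ is low}}]$.

A low edge that exists under the high copies also exists under the fresh ones. By Lemma~\ref{lem:gains}, the probed edges contain a matching of expected weight at least $\E\OPT/(2^dk)$ that exists under the fresh copies. The set of probed edges is independent of the fresh copies, so averaging gives $H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mono}]
Build the list as before, but let the score of an edge be the expected gain it would have if appended. Then scan the listed edges in order of decreasing weight. Let $\Gamma$ be the total expected gain of the list in its original order, and let $\Gamma_v$ be the part coming from edges at $v$. The scan is the greedy algorithm for weighted matching on the existing listed edges, and it loses a factor of at most $k$. By Lemma~\ref{lem:gains} it earns at least $\Gamma/k$.

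Take $H$ from Lemma~\ref{lem:monogap}. Put $r_e=X_e(w_e-\sum_fg_f)^+$, where $f$ ranges over the listed edges that meet $e$. Then $\nu(H)\le k\sum_fg_f+\sum_{e\in H}r_e$, with the first sum over the whole list. A listed edge has $r_e=0$. An unlisted edge $e$ has a vertex $v$ such that $e$ was eligible at each of the $t_v$ steps at which an edge at $v$ was appended. Its score at these steps was at least $\E r_e$, so $\E r_e\le\Gamma_v/t_v$. Therefore $\E\nu(H)\le k\Gamma+\sum_v\Gamma_v\le2k\Gamma$, and the theorem follows.
\end{proof}

For fixed $k$ and $d$, the scores can be estimated by sampling conditioned on $X_e=1$, as in Section~3. Since $w_e\pr{e\text{ exists}}\le\E\OPT$, this takes polynomial time and costs a factor $1+\eps$.

\section{Hardness}

\begin{thm}\label{thm:hard}
Fix $\eps>0$ and assume $\mathrm{NP}\not\subseteq\mathrm{BPP}$. For instances given as tables, no randomized polynomial-time algorithm is
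\begin{enumerate}
\item[(a)] a $(2-\eps)$-approximation on unweighted bipartite graphs, or
\item[(b)] an $n^{1-\eps}$-approximation on trees with weights in $\{0,1\}$.
\end{enumerate}
\end{thm}

By~\cite{DGM}, part (a) separates hidden types from independent edges. The value of an efficient algorithm can be estimated by simulation, so in both parts it is enough to create an NP-hard gap in $\E\OPT$.

\begin{proof}[Proof of (a)]
We use the hardness of maximum coverage~\cite{Fei} in the form given by Feige, Lov\'asz and Tetali~\cite{FLT}. The input is an integer $\ell$ and sets $S_0,\dots,S_{s-1}\subseteq U$, each of size $|U|/\ell$. For every $\delta>0$ it is NP-hard to distinguish the following cases:
\begin{itemize}
\item[YES:] some $\ell$ of the sets partition $U$;
\item[NO:] for every $j\le\ell$, any $j$ sets cover at most a fraction $1-(1-1/\ell)^j+\delta$ of $U$.
\end{itemize}
We may assume $\ell\ge1/\delta$, since otherwise exhaustive search decides the case.

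Let $N$ be the least multiple of $2s$ with $N\ge(s/\delta)^2$. Take vertices $u_1,\dots,u_N$ with patience $\ell$ and types uniform in $U$. Take also $N'=N(\ell+1)/2$ vertices $v_1,\dots,v_{N'}$ with patience $1$. The edge $u_iv_j$ exists if $\theta_{u_i}\in S_{(i+j)\bmod s}$.

In the YES case, each $u_i$ tries the sets of the partition in a fixed order. For each set it uses a new $v_j$ from the required residue class, and it gives up if that class is exhausted. If no vertex gave up, the demand for a class would be a sum of at most $N$ independent Bernoulli variables. Its mean would be $N'/s$, which is the size of the class. So in expectation at most $s\sqrt N\le\delta N$ vertices give up. All others are matched, and $\E\OPT\ge(1-\delta)N$.

In the NO case, fix all types except that of $u_i$. Suppose that the stem of $u_i$ has $j\le\ell$ probes at $u_i$, and let $f(r)$ be the fraction of $U$ covered by the sets of the first $r$ of them. Put $x=j/\ell$ and $h=1-(1-1/\ell)^j$, so that $h\ge x-x^2/2\ge x/2$. The vertex $u_i$ is matched with probability
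\[
f(j)\le\min\{x,h+\delta\}\le h+\min\{x^2/2,\delta\}\le(1+\sqrt{2\delta})\,h.
\]
The expected number of its probes is
\[
\sum_{r=0}^{j-1}(1-f(r))\ge\ell h-\delta j\ge(1-2\delta)\,\ell h.
\]
There are at most $N'$ probes in total. Hence $\E\OPT\le(1+O(\sqrt\delta))N'/\ell=(\frac12+O(\sqrt\delta))N$, and it remains to take $\delta$ small.
\end{proof}

\begin{proof}[Proof of (b)]
It is NP-hard to decide whether $\ell$ of the given sets $S_1,\dots,S_s$ cover a universe $U$ of size $m$. Take $N$ \emph{candidates}, each with patience $\ell+1$. The type of a candidate is $\star$ with probability $1/N$, and otherwise it is uniform in $U$. Each candidate has $s$ private leaves. The edge to the $i$-th leaf has weight $0$, and it exists if the type of the candidate lies in $S_i$. Finally, a root with patience $1$ is joined to every candidate by an edge of weight $1$, which exists if the candidate has type $\star$.

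If a cover exists, we probe its sets at every candidate. Exactly the candidates of type $\star$ stay unmatched, and we match the root to one of them if there is any. So $\E\OPT\ge1-1/\mathrm e$.

Suppose that no cover exists. Only one edge at the root can be probed. At that moment its candidate has failed at most $\ell$ probes, so some element of $U$ is still a possible type. Probes at other candidates say nothing about this one. Thus the conditional probability of $\star$ is at most $m/(N-1)$, and so is $\E\OPT$.

The tree has $n=N(s+1)+1$ vertices. For $N=(m+s)^{\lceil3/\eps\rceil}$ and large $m+s$, the ratio between the two cases exceeds $2n^{1-\eps}$.
\end{proof}

\section*{Appendix: why a failed probe must reveal nothing else}

Our upper bounds rest on one fact. To rule out types of a vertex, a strategy has to risk matching it, so learning is paid for by matches. The proofs remain valid if $\OPT$ is shown the types of the vertices it has matched, because the stem of $S$ is then still determined by $\theta_{-S}$.

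One additional bit after a \emph{failure}, however, makes even the unweighted problem inapproximable. Take the tree from the proof of Theorem~\ref{thm:hard}(b) and give all edges weight $1$. Let the edges to the leaves never exist, but let the failure at the $i$-th leaf report whether the type of the candidate lies in $S_i$. If a cover exists, its $\ell$ reports identify the candidates of type $\star$. If no cover exists, then after any $\ell$ reports the probability of $\star$ is at most $m/(N-1)$. The two bounds on $\E\OPT$ are unchanged, so this variant has no efficient $n^{1-\eps}$-approximation unless $\mathrm{NP}\subseteq\mathrm{BPP}$.

\end{document}
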